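\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Sbar}{\overline{S}}

\begin{document}

\title[The tropical ideal of a general graded ideal]{The tropical ideal of a general graded ideal in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homogeneous ideal determines a matroid on the monomials of each degree. Maclagan and Silversmith showed that these matroids are all uniform for a general standard-graded ideal of finite colength in $K[x,y]$ with given Hilbert function. We give a short proof, valid in every characteristic, by writing down one ideal whose matroids are represented by Vandermonde matrices. We also deduce their theorem on the spine of the $T$-graph from the Hilbert--Burch theorem.
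\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, and grade $S=K[x,y]$ by giving $x$ and $y$ positive degrees. Let $h$ be the Hilbert function of a graded quotient of $S$ of finite dimension $N>0$. The homogeneous ideals $I$ with $\dim_K(S/I)_d=h(d)$ for all $d$ are parameterized by the multigraded Hilbert scheme $\Hilb^h_S\subseteq\Hilb^N(\mathbb A^2)$ of Haiman and Sturmfels \cite{HS}. This scheme is irreducible; see Iarrobino \cite{Iarrobino} for the standard grading, and Evain \cite{Evain} and Maclagan--Smith \cite{MaclaganSmith} in general. This paper concerns two theorems of Maclagan and Silversmith \cite{MS} about its general point.

The first involves the torus $T$ that scales the variables. The \emph{$T$-graph} of $\Hilb^N(\mathbb A^2)$ joins two monomial ideals when both lie in the closure of a one-dimensional $T$-orbit with a $K$-rational point. Hering and Maclagan \cite{HM} found that it varies with $K$. Each $\Hilb^h_S$ contains a lex-least monomial ideal $M^-$ and a lex-most one $M^+$. The pairs of distinct ideals that arise in this way, over all gradings and all $h$, are the edges of the \emph{spine}.

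\begin{theorem}[{\cite[Theorem 1.2]{MS}}]\label{t:spine}
Suppose that $K$ is infinite. For every positive grading and every $h$, there is a $K$-rational point of $\Hilb^h_S$ whose $T$-orbit has both $M^-$ and $M^+$ in its closure. The spine is therefore a subgraph of the $T$-graph.
\end{theorem}

The second theorem occupies most of \cite{MS}, and is our main subject. The linear dependencies among the degree-$d$ monomials in $(S/I)_d$ form a matroid $\mathcal M(I_d)$. Together these matroids make up the tropicalization of $I$, a tropical ideal in the sense of Maclagan and Rinc\'on \cite{MR}.

\begin{theorem}[{\cite[Theorem 1.3]{MS}}]\label{t:uniform}
Suppose that $\deg(x)=\deg(y)=1$. The ideals $I$ such that $\mathcal M(I_d)$ is the uniform matroid $U_{h(d),d+1}$ for every $d\ge0$ form a dense open subset of $\Hilb^h_S$. When $K$ is infinite this subset has a $K$-rational point.
\end{theorem}

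The proof in \cite{MS} uses Evain's coordinates on a Bia{\l}ynicki-Birula cell, expands the entries of a Macaulay matrix as sums over paths of arrows following \cite{HM}, and finds a term that does not cancel in each maximal minor. We replace all of this by one example, which suffices because uniformity is an open condition. The example is
\[
I_d=\{f\in S_d : f(1,1)=f(1,q)=\dots=f(1,q^{h(d)-1})=0\},
\]
where $q\neq0$ is not a root of unity of small order. The values of $x^{d-j}y^j$ at these points are the successive powers of $q^j$. Any $h(d)$ monomials of degree $d$ thus give a Vandermonde matrix, and so are independent modulo $I$.

Apart from \cite{MS}, the closest earlier work is that of Silversmith \cite[\S3]{Silversmith}, who described the matroids of a principal ideal of $S$ by Schur polynomials in the roots of its generator. Placing the roots in geometric progression to exclude sparse multiples is the classical idea behind the BCH bound and Reed--Solomon codes \cite[Chapters 7 and 10]{MacWilliamsSloane}. Our ideal is also a \emph{distraction} of a lexsegment ideal, as studied in \cite{BCR}. The contribution here is the observation that this distraction proves Theorem~\ref{t:uniform}.

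The irreducibility of $\Hilb^h_S$ is quoted in \cite{MS}, where it gives meaning to the word ``general''. To be self-contained we prove it as well, by varying a Hilbert--Burch matrix. This is a standard technique; see Ellingsrud \cite{Ellingsrud}, and Conca--Valla \cite{CV} for its use in two variables. It yields Theorem~\ref{t:spine} with no appeal to smoothness or to the Bia{\l}ynicki-Birula decomposition.

Section~\ref{s:spine} contains the proofs of irreducibility and of Theorem~\ref{t:spine}, and Section~\ref{s:uniform} that of Theorem~\ref{t:uniform}. A reader who grants irreducibility can go directly to Section~\ref{s:uniform}.

\section{Irreducibility and the spine}\label{s:spine}

In this section we place any two points of $\Hilb^h_S$ in a family over an open subset of affine space, and deduce Theorem~\ref{t:spine}.

\begin{notation}
Set $a=\deg(x)$ and $b=\deg(y)$. Write $\Kbar$ for an algebraic closure of $K$, and $\Sbar=\Kbar[x,y]$. Points are $\Kbar$-points unless we say otherwise. By \cite{HS}, $\Hilb^h_S$ is a projective $K$-scheme, and a morphism $V\to\Hilb^h_S$ is the same as a homogeneous ideal of $\mathcal O_V[x,y]$ whose quotient is locally free of rank $h(d)$ in each degree $d$.

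For an $(n+1)\times n$ matrix $C$ with rows numbered $0,\dots,n$, let $\Delta_i(C)$ be $(-1)^i$ times the minor omitting row $i$. Let $\Delta(C)=(\Delta_0(C),\dots,\Delta_n(C))$, and let $I(C)$ be the ideal generated by these minors.
\end{notation}

We use the following case of the Hilbert--Burch theorem.

\begin{theorem}[{\cite[Theorem 3.2]{Eisenbud}}]\label{t:HB}
Let $I\subsetneq\Sbar$ be an ideal of finite colength. If
\[
0\longrightarrow \Sbar^{\,n}\overset{C}{\longrightarrow}\Sbar^{\,n+1}\overset{\varphi}{\longrightarrow} I\longrightarrow0
\]
is exact, then $\varphi$ is a nonzero scalar multiple of $\Delta(C)$, and so $I=I(C)$. Conversely, if $I=I(C)$, then this sequence is exact for $\varphi=\Delta(C)$.
\end{theorem}

\begin{proposition}\label{p:irreducible}
The scheme $\Hilb^h_S$ is irreducible. If $K$ is infinite, then each of its nonempty open subsets has a $K$-rational point.
\end{proposition}

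\begin{proof}
Given points $I$ and $J$ of $\Hilb^h_S$, we construct an open subset $V$ of an affine space over $K$, and a $K$-morphism $V\to\Hilb^h_S$ whose image contains both. This is enough: open neighborhoods of $I$ and $J$ pull back to nonempty open subsets of affine space, which meet, and which have $K$-rational points if $K$ is infinite.

Take minimal graded free resolutions $0\to F\to G\to I\to0$ and $0\to F'\to G'\to J\to0$ over $\Sbar$. As $I$ and $J$ have the same Hilbert series, so do the graded free modules $G\oplus F'$ and $G'\oplus F$, which are therefore isomorphic. Add the identity map of $F'$ to the first resolution, and that of $F$ to the second. Now $I$ and $J$ are resolved by matrices $A$ and $B$ with the same source and target:
\begin{equation}\label{e:shape}
\bigoplus_{j=1}^n\Sbar(-\beta_j)\longrightarrow\bigoplus_{i=0}^n\Sbar(-\alpha_i),\qquad \alpha_i>0.
\end{equation}

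The matrices $C$ whose $(i,j)$ entry is homogeneous of degree $\beta_j-\alpha_i$ are the points of an affine space over $K$. For such $C$ the minor $\Delta_i(C)$ is homogeneous of degree $\alpha_i+\delta$, where $\delta=\sum_j\beta_j-\sum_k\alpha_k$. Theorem~\ref{t:HB} shows that $I(A)=I$, that $I(B)=J$, and that $\delta=0$. In particular $I(C)$ is always a proper homogeneous ideal. It has finite colength exactly when $I(C)_e=\Sbar_e$ for some positive multiple $e$ of $ab$, since $\Sbar_e$ contains a power of each variable. For each $e$ this is a maximal rank condition defined over $K$. The matrices with $I(C)$ of finite colength thus form an open set $V$, which contains $A$ and $B$.

For $C\in V$, the converse part of Theorem~\ref{t:HB} gives $I(C)$ a graded resolution of shape \eqref{e:shape}, so $\Sbar/I(C)$ has Hilbert function $h$. A coherent sheaf of constant fiber dimension on a reduced variety is locally free. Hence $C\mapsto I(C)$ is the required morphism.
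\end{proof}

\begin{definition}
For a homogeneous ideal $I$, let $\rho_{d,k}(I)$ be the rank of the linear map on $I_d$ that deletes all terms not divisible by $y^k$. For monomial ideals $M,M'\in\Hilb^h_S$, write $M\preceq M'$ if $\rho_{d,k}(M)\ge\rho_{d,k}(M')$ for all $d,k\geq0$. The \emph{lex-least} ideal $M^-$ and the \emph{lex-most} ideal $M^+$ are the least and greatest elements for this partial order.
\end{definition}

The number $\rho_{d,k}(M)$ counts the degree-$d$ monomials of $M$ divisible by $y^k$. Thus $M\preceq M'$ says that some degree-preserving bijection from the monomials of $M$ to those of $M'$ never raises the exponent of $y$, as in \cite[Definition 2.4]{MS}. Exchanging the roles of $x$ and $y$ reverses the order. The existence of $M^-$ and $M^+$ is due to Evain \cite{Evain}, and also follows from the next proof.

\begin{proof}[Proof of Theorem~\ref{t:spine}]
Each $\rho_{d,k}$ is the rank of a map of vector bundles on $\Hilb^h_S$, so it takes its maximum value on a nonempty open set. The same holds for the functions defined with $x$ in place of $y$. Only finitely many of these functions are nonconstant, since $h(d)=0$ for large $d$. By Proposition~\ref{p:irreducible}, some $K$-rational point $I$ maximizes them all.

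Let $\inn_y(I)$ and $\inn_x(I)$ be the initial ideals of $I$ for the lexicographic orders with $y>x$ and $x>y$ respectively. Putting a basis of $I_d$ in echelon form shows that $\rho_{d,k}(\inn_y(I))=\rho_{d,k}(I)$. This is at least $\rho_{d,k}(M)$ for every monomial ideal $M\in\Hilb^h_S$, so $\inn_y(I)=M^-$. By symmetry $\inn_x(I)=M^+$. These two initial ideals are the limits of $I$ under $y\mapsto ty$ as $t\to\infty$ and $t\to0$, so they lie in the closure of its $T$-orbit.
\end{proof}

\section{The tropical ideal of a general point}\label{s:uniform}

In this section we construct the example, and prove Theorem~\ref{t:uniform}. From now on $\deg(x)=\deg(y)=1$, and $D$ is the largest degree with $h(D)>0$. Note that $h(d)\le d+1$ for all $d$. For $I\in\Hilb^h_S$, the equality $\mathcal M(I_d)=U_{h(d),d+1}$ means that any $h(d)$ monomials of degree $d$ form a basis of the degree-$d$ part of the quotient by $I$.

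\subsection{The ideal of a geometric progression}

We need one property of $h$, which is the two-variable case of Macaulay's bound.

\begin{lemma}\label{l:Macaulay}
If $h(d)\le d$, then $h(d+1)\le h(d)$.
\end{lemma}

\begin{proof}
Let $S/J$ have Hilbert function $h$, so $J_d\ne0$. If $f\in J_d$ is nonzero and has the largest possible degree in $y$, then $yf\notin xJ_d$. Thus $\dim J_{d+1}\ge\dim J_d+1$, while $\dim S_{d+1}=\dim S_d+1$.
\end{proof}

\begin{proposition}\label{p:example}
Let $q\in K^*$ be such that $1,q,\dots,q^D$ are distinct, and let $I_d$ be the kernel of
\[
\ev_d\colon S_d\to K^{h(d)},\qquad f\mapsto\bigl(f(1,q^i)\bigr)_{0\le i<h(d)}.
\]
Then $I=\bigoplus_d I_d$ is an ideal, $S/I$ has Hilbert function $h$, and $\mathcal M(I_d)=U_{h(d),d+1}$ for all $d\geq 0$.
\end{proposition}

\begin{proof}
For $d>D$ we have $I_d=S_d$. For $0\le j\le d\le D$ we have
\[
\ev_d(x^{d-j}y^j)=\bigl(1,\,q^j,\,(q^j)^2,\,\dots,\,(q^j)^{h(d)-1}\bigr).
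\]
Any $h(d)$ of these $d+1$ vectors form a Vandermonde matrix with distinct nodes $q^j$, and hence a basis of $K^{h(d)}$. Thus in every degree $S_d/I_d$ has dimension $h(d)$, and any $h(d)$ monomials of degree $d$ form a basis of it.

To see that $I$ is an ideal, let $f\in I_d$ be nonzero. Then $h(d)=\dim S_d/I_d\le d$, so $h(d+1)\le h(d)$ by Lemma~\ref{l:Macaulay}. Therefore $f$ vanishes at $(1,q^i)$ for $0\le i<h(d+1)$, and so do $xf$ and $yf$. This says that $xf,yf\in I_{d+1}$.
\end{proof}

\begin{example}
For $h=(1,2,2,2,2,1,0,\dots)$ the construction gives
\[
I=\langle (y-x)(y-qx),\ x^4(y-x),\ x^6\rangle .
\]
The matroid $\mathcal M(I_4)=U_{2,5}$ is represented by the columns of
\[
\begin{pmatrix}1&1&1&1&1\\ 1&q&q^2&q^3&q^4\end{pmatrix}.
\]
\end{example}

\subsection{Proof of Theorem~\ref{t:uniform}}

It remains to pass from one ideal to a general one.

\begin{proof}[Proof of Theorem~\ref{t:uniform}]
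Let $\mathcal Q_d$ be the vector bundle on $\Hilb^h_S$ given by the degree-$d$ part of the universal quotient. A set $E$ of $h(d)$ monomials of degree $d$ is a basis modulo $I$ exactly when the determinant of $\mathcal O^{E}\to\mathcal Q_d$ is nonzero at $I$. Only the finitely many pairs $(d,E)$ with $d\le D$ impose a condition, so the locus $U$ where all the matroids are uniform is open.

An infinite field has an element $q$ that is not a root of $t\prod_{j=1}^D(t^j-1)$, and then $q\ne0$ and $1,q,\dots,q^D$ are distinct. Proposition~\ref{p:example}, applied over $\Kbar$, therefore shows that $U$ is nonempty. It is dense because $\Hilb^h_S$ is irreducible. If $K$ is infinite we can choose $q\in K$, which gives a $K$-rational point of $U$.
\end{proof}

\begin{remark}
The ideal of Proposition~\ref{p:example} has $\inn_y(I)=M^-$, since its standard monomials of degree $d$ are the $h(d)$ monomials with the smallest exponents of $y$. It thus lies in the cell studied in \cite{MS}, and by uniformity no maximal minor of a Macaulay matrix vanishes there. This recovers \cite[Theorem 3.19]{MS}, which states that these minors are nonzero polynomials on the cell.
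\end{remark}

\subsection{Discussion of finite fields}

Whether the two theorems need $K$ to be infinite is left open in \cite[Remark 3.22]{MS}. Let $K$ have $s$ elements. If $s\ge D+2$, then Proposition~\ref{p:example} applies to a generator $q$ of $K^*$, so the rational point in Theorem~\ref{t:uniform} still exists. Some lower bound on $s$ is necessary.

\begin{example}
Let $h$ be the Hilbert function of $S/(\langle y^2\rangle+\langle x,y\rangle^{s+2})$, so $D=s+1$ and $h(D)=2$. If a $K$-rational point $I$ had $\mathcal M(I_D)$ uniform, then the $s+2$ monomials of degree $D$ would span distinct lines in $(S/I)_D\cong K^2$. There are only $s+1$ such lines. The last assertion of Theorem~\ref{t:uniform} therefore fails over every finite field.
\end{example}

\begin{remark}
For the standard grading, Theorem~\ref{t:spine} holds over every field. Set $I_d=(y-x)^{h(d)}S_{d-h(d)}$, where $S_{-1}=0$. By Lemma~\ref{l:Macaulay} this defines an ideal in $\Hilb^h_S$. Its two initial ideals have degree-$d$ parts $y^{h(d)}S_{d-h(d)}$ and $x^{h(d)}S_{d-h(d)}$, so they are $M^-$ and $M^+$. We do not settle the case of other gradings over finite fields.
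\end{remark}

\end{document}
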